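\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}

\begin{document}
\title{Choiceless descending chains of grounds and the generic Kunen inconsistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
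\maketitle

\begin{abstract}
Woodin proved in $\ZFC$ that no proper set-generic extension $V[G]$ embeds elementarily into $V$. We show that this fails in $\ZF$ if a Reinhardt cardinal is consistent, and that an embedding of a proper extension $V[G]$ into an inner model of $V$ is equiconsistent with a measurable cardinal. This answers a question of Schlutzenberg. We also prove that set forcing can create a Reinhardt cardinal, but small forcing cannot create one with the L\"owenheim-Skolem property.
\end{abstract}

\section{Introduction}
The \emph{Kunen inconsistency} \cite{Kunen} says that, in $\ZFC$, there is no non-trivial elementary embedding of the universe into itself. Hamkins-Kirmayer-Perlmutter \cite{HKP} studied versions of it in which the two copies of the universe are replaced by models related by forcing. One of these is due to Woodin:
\begin{theorem}[Woodin, Theorem 5 in \cite{HKP}, in $\ZFC$]\label{woodin}
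If $G$ is set-generic over $V$, then there is no non-trivial elementary embedding $j:V[G]\to V$.
\end{theorem}
{\bf We work in $\ZF$, and the Axiom of Choice ($\AC$) is assumed only where we say so.} An inner model $W$ is a \emph{ground} of $V$ if $V$ is a set-generic extension of $W$.

For $G\in V$, Theorem \ref{woodin} is Kunen's theorem. Whether this case needs $\AC$ is the open problem of the consistency of \emph{Reinhardt cardinals}, the critical points of embeddings $j:V\to V$. For $G\notin V$ there is some evidence that $\AC$ is not needed. In $\ZF$, no such $j$ is definable in $V[G]$ (Corollary 34 in \cite{HKP}). Moreover Schlutzenberg found a proof which uses $\AC$ only to produce a new set of ordinals:
\begin{theorem}[Schlutzenberg \cite{Sch}]\label{sch}
If a set-generic extension $V[G]$ contains a set of ordinals which is not in $V$, then there is no elementary embedding $j:V[G]\to M$ with $M\subseteq V$.
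\end{theorem}
Without $\AC$, a forcing may add new sets but no new sets of ordinals. For such a forcing, Schlutzenberg (Section 2 of \cite{Sch}) asked whether there can be an embedding $j:V[G]\to M\subseteq V$, whether $M$ can be $V$ itself, and whether $V$ must then be closed under the well-ordered sequences of $V[G]$. We show that the answers are yes, yes (relative to a Reinhardt cardinal), and no.

\begin{theorem}\label{main}
Suppose $j:V\to V$ is a non-trivial elementary embedding, and $c$ is Cohen generic over $V$. Then there are inner models $V\subseteq W\subsetneq U$ of $V[c]$ such that:
\begin{enumerate}
\item $U$ is a set-generic extension of $W$.
\item $j$ extends to an elementary embedding $j:U\to W$, and $(U;\in,W,j)$ is a model of $\ZF$.
\item Some $\om$-sequence of elements of $W$ belongs to $U\setminus W$.
\end{enumerate}
\end{theorem}
So a $\ZF$ refutation of $j:V[G]\to V$ for $G\notin V$ would already refute Reinhardt cardinals. For embeddings into an inner model of the ground we obtain the exact strength.
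\begin{theorem}\label{meas}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC$ + ``there is a measurable cardinal''.
\item $\ZF$ + ``there are a ground $W\neq V$, an inner model $M\subseteq W$, and an elementary embedding $j:V\to M$''.
\end{enumerate}
In (2) we may also require that $W$, $M$, $j$ are definable with parameters, and that $W$ is not closed under $\om$-sequences.
\end{theorem}

We use some notions and results from Usuba's analysis \cite{Us} of the grounds of a choiceless universe. It measures sets by surjections, and it replaces $\AC$ by a downward L\"owenheim-Skolem property.
\begin{definition}[Usuba \cite{Us}]
The \emph{norm} $\norm{x}$ is the least $\alpha$ such that $V_\alpha$ maps onto $x$ (and $\norm{\emptyset}=0$). An uncountable cardinal $\ka$ is \emph{weakly LS} if, whenever $\gamma<\ka\le\alpha$ and $x\in V_\alpha$, some $X\prec V_\alpha$ includes $V_\gamma\cup\{x\}$ and has its transitive collapse in $V_\ka$. It is \emph{LS} if, for all such $\gamma,\alpha,x$, some $X\prec V_\beta$ with $\beta>\alpha$ has these properties and contains every function from $V_\gamma$ to $X\cap V_\alpha$.
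\end{definition}
Usuba showed that a ground is determined by a rank initial segment once there are LS cardinals above the forcing. He also showed that the choiceless grounds of a model of $\ZFC$ are exactly the small extensions $W(X)$ of its $\ZFC$ grounds.

We use his results for the definability in Theorem \ref{meas} and in the proof of Theorem \ref{LS}. Our models $U$ and $W$ are also small extensions $V(X)$, inside $V[c]$, where every embedding of $V$ lifts. In them the L\"owenheim-Skolem property fails up to a prescribed height: at each inaccessible level there is an infinite set whose subsets of small norm are all finite. An elementary embedding produces an infinite subset of small norm in the image of such a set, so it cannot be a class of its target model.
\begin{theorem}\label{chain}
Let $c$ be Cohen generic over $V$. There are grounds $N^\gamma\supseteq V$ $(\gamma\in\ON)$ of $V[c]$ such that:
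\begin{enumerate}
\item If $\beta<\gamma$, then $N^\gamma$ is a ground of $N^\beta$, and some $\om$-sequence of elements of $N^\gamma$ belongs to $N^\beta\setminus N^\gamma$.
\item If $\beta\le\gamma$ is inaccessible in $N^\gamma$, then $\beta$ is not weakly LS in $N^\gamma$.
\end{enumerate}
\end{theorem}
The models in Theorem \ref{main} will be $U=N^\ka$ and $W=N^{j(\ka)}$, where $\ka$ is the critical point of $j$.

The same chain bears on the creation of Reinhardt cardinals by forcing. Schlutzenberg \cite{Sch} proved that small forcing does not create super Reinhardt cardinals. He obtained the same for Reinhardt cardinals when the poset is well-orderable and enough dependent choice holds. We prove the following two results.
\begin{theorem}\label{create}
If a Reinhardt cardinal is consistent with $\ZF$, then it is consistent that $V$ has no Reinhardt cardinal but some set-generic extension of $V$ has one.
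\end{theorem}
\begin{theorem}\label{LS}
Let $V[G]$ be a generic extension via $\bbP\in V_\ka$, and let $j:V[G]\to V[G]$ be elementary with critical point $\ka$. If $\ka$ is LS in $V[G]$, then $j\rest V$ is an elementary embedding from $V$ to $V$, and it is a class of $V$.
\end{theorem}

Several ingredients come from earlier work. Building each level of a tower from generic subsets of the previous level is due to Monro \cite{Monro}. Crossing limit stages by branches of a tree, and finding such towers inside a single Cohen extension, come from Karagila \cite{Kar}, Shani \cite{Shani}, and Hayut-Shani \cite{HS}. Those constructions give increasing chains of models. The new ingredient here is a relation on the top level of the tower which computes all later levels and is then forgotten, so that the chain decreases. The proof of Theorem \ref{LS} is Hamkins's argument \cite{Ham}, with norms in place of cardinalities.

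\section{Preliminaries}
Predicates $A_1,\dots,A_n$ are \emph{classes} of $V$ if $(V;\in,A_1,\dots,A_n)$ satisfies $\ZF$ in the expanded language. Inner models and embeddings of the universe are always assumed to be classes, jointly. A ground is a class of its generic extensions. For an inner model $N$, we write $N_\alpha$ for the set of its elements of rank $<\alpha$.

\begin{lemma}[Folklore]\label{amen}
Suppose an inner model $N$ and $A_1,\dots,A_n\subseteq N$ are classes of $V$, and $A_i\cap N_\alpha\in N$ for all $i$ and $\alpha$. Then $A_1,\dots,A_n$ are classes of $N$.
\end{lemma}
\begin{proof}
Collection is inherited from $V$. For Separation, reflect the given formula to some $(N_\alpha;\in,A_1\cap N_\alpha,\dots,A_n\cap N_\alpha)$, which is an element of $N$.
\end{proof}

For an inner model $W$ and a set $y$, let $W(y)=\bigcup_\alpha L(W_\alpha\cup\{y\})$. It is the least inner model which includes $W$ and contains $y$. By the definition of the constructible hierarchy, there is an operation $\Phi$, absolute between transitive models of $\ZF$, such that
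\[W(y)=\{\Phi(v,y,s)\mid v\in W,\ s\in{}^{<\om}\mathrm{trcl}(\{y\})\}.\]
Here $v$ codes a set $W_\alpha$, a level of the hierarchy, a formula, and the parameters from $W$.

\begin{theorem}[Grigorieff, Theorem B in \cite{Gri}]\label{grig}
If $W$ is a ground of $V$ and $y\in V$, then $W(y)$ is a ground of $V$.
\end{theorem}

\begin{lemma}[Folklore]\label{subset}
If $W$ is a ground of $V$ and $A\in V$ is a subset of some $b\in W$, then $W$ is a ground of $W(A)$.
\end{lemma}
\begin{proof}
Let $V=W[G]$, where $G$ is generic on a complete Boolean algebra $\mathbb B\in W$, and let $\dot A$ name $A$. In $W$, let $\mathbb B_0$ be the set of Boolean values of the statements $a\in\dot A$ for $a\in b$. Close $\mathbb B_0$ under complements and suprema in transfinitely many steps $\mathbb B_\xi$, obtaining a complete subalgebra $\mathbb B'$. Then $G\cap\mathbb B'$ is generic and $A\in W[G\cap\mathbb B']$. For $Z\subseteq\mathbb B$ in $W$ we have $\sup Z\in G$ iff $Z\cap G\ne\emptyset$. So $W(A)$ computes $G\cap\mathbb B_\xi$ by recursion on $\xi$, and $W(A)=W[G\cap\mathbb B']$.
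\end{proof}

An inner model $W$ has the \emph{$\gamma$-norm covering property} if every set $x\subseteq W$ with $\norm{x}<\gamma$ is included in some $a\in W$ with $\norm{a}^W<\gamma$. It has the \emph{$\gamma$-norm approximation property} if $W$ contains every set $x\subseteq W$ such that $x\cap a\in W$ for all $a\in W$ with $\norm{a}^W<\gamma$.
\begin{theorem}[Usuba, Sections 4 and 6 of \cite{Us}]\label{usuba}
\begin{enumerate}
\item If $\gamma$ is weakly LS and $W$ is a ground via a poset in $W_\gamma$, then $W$ has the $\gamma$-norm covering and approximation properties.
\item Suppose $\ka$ is LS and $\gamma<\ka$. If inner models $W$ and $W'$ both have these two properties and $W_\ka=W'_\ka$, then $W=W'$.
\item If $W\subseteq V$ satisfies $\ZFC$ and is a ground of a generic extension of $V$, then $W$ is definable in $V$ with parameters.
\end{enumerate}
\end{theorem}
Item (3) is shown in \cite{Us} in the course of characterizing when $\AC$ is forceable.

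An ordinal $\beta>\om$ is \emph{inaccessible} if no $V_\xi$ with $\xi<\beta$ maps cofinally into $\beta$. In that case $\beta$ is a regular cardinal and $(V_\beta,V_{\beta+1})$ satisfies second-order $\ZF$. If $k$ is an elementary embedding with critical point $\beta$ from $V$ or $V_{\beta+\om}$ into a transitive subclass of $V$, then the usual arguments show that $k$ is the identity on $V_\beta$ and that $\beta$ is inaccessible.

\section{A homogeneous tower}
In this section we build a combinatorial structure and show that it has many automorphisms once it is made countable. The construction is absolute and takes place in $L$.

\begin{definition}
Let $T$ be a set disjoint from $\om$, and let $*$ be a new symbol. A \emph{word over $T$} is a finite sequence of elements of $T\cup\om$. Let $\rho$ be a set of words over $T$, and let $F\subseteq T$ be finite.
\begin{enumerate}
\item A \emph{pattern over $F$} is a finite set of words over $F\cup\{*\}$, each containing $*$. We write $w(t)$ for the result of replacing $*$ by $t$ in $w$.
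\item An element $t\in T\setminus F$ \emph{realizes} the pattern $D$ over $F$ if $w(t)\in\rho\iff w\in D$ for all words $w$ over $F\cup\{*\}$ containing $*$.
\item $\rho$ is \emph{rich} if every pattern over every finite subset of $T$ is realized. It is \emph{locally finite} if it contains only finitely many words over each finite subset of $T$.
\end{enumerate}
\end{definition}
An element which realizes $D$ over a larger finite set also realizes it over $F$. So if $\rho$ is rich, each pattern is realized infinitely often. If $\rho$ is locally finite, every $t\notin F$ realizes some pattern over $F$.

We define increasing sequences $T_\gamma$ and $\rho_\gamma$, taking unions at limit stages. Let $T_0=\{\seq{n}\mid n\in\om\}$. Fix a recursive list $\seq{F_n,D_n}$ of all patterns over finite subsets of $T_0$, with repetitions allowed, such that $F_n\subseteq\{\seq{i}\mid i<n\}$. Put $\rho_0=\{w(\seq{n})\mid n\in\om,\ w\in D_n\}$. Then $\seq{n}$ realizes $D_n$ over $F_n$, so $\rho_0$ is rich, and it is clearly locally finite.

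At successor stages let
\[T_{\gamma+1}=T_\gamma\cup\{\seq{\gamma,x,t}\mid x,t\in T_\gamma\}.\]
Code each letter of $T_{\gamma+1}\cup\om$ by a word over $T_\gamma$:
\[\cd_\gamma(n)=\seq{0,n},\qquad \cd_\gamma(t)=\seq{1,t},\qquad \cd_\gamma(\seq{\gamma,x,t})=\seq{2,x,t}\]
for $n\in\om$ and $x,t\in T_\gamma$. For a word $w=\seq{a_1,\dots,a_k}$ over $T_{\gamma+1}$, let $w^\flat$ be the concatenation of $\seq{3},\cd_\gamma(a_1),\dots,\cd_\gamma(a_k)$. The map $w\mapsto w^\flat$ is injective. Put
\[\rho_{\gamma+1}=\rho_\gamma\cup\{w\mid w\text{ has a letter in }T_{\gamma+1}\setminus T_\gamma\text{, and }w^\flat\in\rho_\gamma\}.\]
For $\delta\le\gamma$, the words of $\rho_\gamma$ over $T_\delta$ are exactly those of $\rho_\delta$.

For $a\in\bigcup_\gamma T_\gamma$, define the \emph{projection} $a[\delta]\in T_\delta$ by recursion. If $a\in T_\delta$, let $a[\delta]=a$. Otherwise $a=\seq{\gamma,x,t}$ for some $\gamma\ge\delta$, and we let $a[\delta]=x[\delta]$. Then $a[\delta][\varepsilon]=a[\varepsilon]$ for $\varepsilon\le\delta$. If $\delta$ is a limit, then $a[\varepsilon]=a[\delta]$ for all large $\varepsilon<\delta$.

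Finally, for $a\in T_\gamma$, $z\in T_\gamma\cup\om$ and $b\in T_{\gamma+1}$, define
\[R_\gamma(a,z)\iff\seq{4,a,z}\in\rho_\gamma,\qquad S_\gamma(z,b)\iff\seq{5,z}{}^\frown\cd_\gamma(b)\in\rho_\gamma.\]

\begin{lemma}\label{rich}
For every $\gamma$ the following hold.
\begin{enumerate}
\item $\rho_\gamma$ is locally finite and rich.
\item Let $A'\subseteq A\subseteq T_\gamma$ and $B'\subseteq B\subseteq T_{\gamma+1}$ be finite. There are infinitely many $z\in T_\gamma$ with $\{a\in A\mid R_\gamma(a,z)\}=A'$ and $\{b\in B\mid S_\gamma(z,b)\}=B'$.
\item Let $x\in T_\gamma$, let $Z'\subseteq Z\subseteq T_\gamma\cup\om$ be finite, and let $D$ be a pattern over a finite $F\subseteq T_{\gamma+1}$. Then some $b=\seq{\gamma,x,t}$ realizes $D$ over $F$ and satisfies $\{z\in Z\mid S_\gamma(z,b)\}=Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first derive (2) and (3) from the richness of $\rho_\gamma$. For (2), realize the pattern
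\[\{\seq{4,a,*}\mid a\in A'\}\cup\{\seq{5,*}{}^\frown\cd_\gamma(b)\mid b\in B'\}\]
over a finite set containing $A$ and all elements of $T_\gamma$ which occur in the codes of members of $B$.

For (3), let $F'\subseteq T_\gamma$ be a finite set containing $x$, $Z\cap T_\gamma$, and all elements of $T_\gamma$ which occur in the codes of members of $F$. Put $\cd_\gamma(*)=\seq{2,x,*}$. This extends $w\mapsto w^\flat$ injectively to words over $F\cup\{*\}$. Let $t$ realize
\[\{w^\flat\mid w\in D\}\cup\{\seq{5,z,2,x,*}\mid z\in Z'\}\]
over $F'$, and let $b=\seq{\gamma,x,t}$. Since $t\notin F'$, we have $b\notin F$. For a word $w$ over $F\cup\{*\}$ containing $*$,
\[w(b)\in\rho_{\gamma+1}\iff w^\flat(t)\in\rho_\gamma\iff w\in D.\]
The requirement on $S_\gamma$ holds by the second part of the pattern.

Now (1) follows by induction. Richness passes from $\gamma$ to $\gamma+1$ by (3), and local finiteness passes because $w\mapsto w^\flat$ is injective. At a limit $\gamma$, every finite subset of $T_\gamma$ is included in an earlier $T_\delta$.
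\end{proof}

\begin{definition}
The \emph{tower} $H_\gamma$ consists of two disjoint sorts: the \emph{nodes} $(\delta,a)$ with $\delta\le\gamma$ and $a\in T_\delta$, and the \emph{witnesses} $(\delta,z)$ with $\delta<\gamma$ and $z\in T_\delta\cup\om$. We call $\delta$ the \emph{level}. A node $(\delta,a)$ is \emph{above} the nodes $(\varepsilon,a[\varepsilon])$ for $\varepsilon\le\delta$. We identify the nodes of level $\gamma$ with the elements of $T_\gamma$.

An \emph{automorphism} of $H_\gamma$ is a permutation which preserves sorts, levels, projections, the relations $R_\delta$ and $S_\delta$ for $\delta<\gamma$, and the set $\rho_\gamma$ of words over the top level. Here $R_\delta$ relates nodes and witnesses of level $\delta$, and $S_\delta$ relates witnesses of level $\delta$ to nodes of level $\delta+1$. Natural numbers in words of $\rho_\gamma$ are left fixed.
\end{definition}
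It is essential that an automorphism need not preserve $\rho_\delta$ for $\delta<\gamma$, nor the inclusions $T_\delta\subseteq T_\gamma$.

A \emph{partial automorphism} of $H_\gamma$ is a pair $(f,h)$, where $f$ is a finite partial injection on $T_\gamma$ and $h$ is a finite level-preserving partial injection on the witnesses, such that for all $a,a'\in\dom(f)$:
\begin{itemize}
\item $a[\delta]=a'[\delta]\iff f(a)[\delta]=f(a')[\delta]$ for all $\delta\le\gamma$.
\item If $h(\delta,z)=(\delta,z')$, then $R_\delta(a[\delta],z)\iff R_\delta(f(a)[\delta],z')$, and $S_\delta(z,a[\delta+1])\iff S_\delta(z',f(a)[\delta+1])$.
\item A word over $\dom(f)$ is in $\rho_\gamma$ iff its image under $f$ is.
\end{itemize}

\begin{lemma}\label{forth}
Let $(f,h)$ be a partial automorphism of $H_\gamma$.
\begin{enumerate}
\item If $s\notin\dom(h)$ is a witness, then $(f,h\cup\{\seq{s,s'}\})$ is a partial automorphism for some $s'\ne s$.
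\item Let $a\in T_\gamma\setminus\dom(f)$, and let $\delta$ be least such that $a[\delta]\ne a'[\delta]$ for all $a'\in\dom(f)$. Then $(f\cup\{\seq{a,b}\},h)$ is a partial automorphism for some $b$ with $b[\delta]\neq a[\delta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate from Lemma \ref{rich}(2).

(2). Since $\dom(f)$ is finite, $\delta$ is not a limit. If $\delta=\varepsilon+1$, fix $a'\in\dom(f)$ with $a'[\varepsilon]=a[\varepsilon]$, and let $x=f(a')[\varepsilon]$. It suffices to find $b\in T_\gamma$ such that:
\begin{itemize}
\item[(a)] $b[\varepsilon]=x$, if $\delta=\varepsilon+1$.
\item[(b)] $b[\delta]$ differs from $a[\delta]$ and from $f(a'')[\delta]$ for all $a''\in\dom(f)$.
\item[(c)] $R_\eta(b[\eta],z')\iff R_\eta(a[\eta],z)$, whenever $h(\eta,z)=(\eta,z')$ and $\eta\ge\delta$.
\item[(d)] $S_\eta(z',b[\eta+1])\iff S_\eta(z,a[\eta+1])$, whenever $h(\eta,z)=(\eta,z')$ and $\eta+1\ge\delta$.
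\item[(e)] $b$ realizes over $\ran(f)$ the $f$-image of the pattern realized by $a$ over $\dom(f)$.
\end{itemize}
Indeed, the remaining requirements concern projections below $\delta$. They follow from (a), because they hold for $a'$ and $f(a')$.

To ensure (b), (c) and (e), we demand for finitely many $\eta$ that $b[\eta]$ realize a pattern over a finite set $F_\eta\subseteq T_\eta$. For (c) the pattern consists of the words $\seq{4,*,z'}$ with $R_\eta(a[\eta],z)$. For (b) we add the forbidden elements to $F_\delta$. There is at most one pattern at each level, since (c) concerns only levels below $\gamma$. We count an instance of (d) as a demand at level $\eta+1$.

Let $C$ be the finite set of levels carrying a demand, so $\min C=\delta$. For each limit $\eta\in C$, choose a successor ordinal $\eta'<\eta$ above all elements of $C\cap\eta$ with $F_\eta\subseteq T_{\eta'}$, and move the demand from $\eta$ to $\eta'$. Let $\delta=\eta_0<\dots<\eta_k$ be the resulting levels.

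Choose $b_0\in T_\delta$ meeting the demands at $\delta$. If $\delta=0$ we use the richness of $\rho_0$. Otherwise we take $b_0=\seq{\varepsilon,x,t}$ by Lemma \ref{rich}(3). Given $b_i$, the same lemma yields $b_{i+1}=\seq{\eta_{i+1}-1,b_i,t}$ meeting the demands at $\eta_{i+1}$. Let $b=b_k$. Then $b[\eta]=b_i$ for $\eta_i\le\eta<\eta_{i+1}$, where $\eta_{k+1}=\gamma+1$. In particular, if a demand was moved from $\eta$ to $\eta'$, then $b[\eta]=b[\eta']$. This element meets the original demand, because $\rho_\eta$ and $\rho_{\eta'}$ agree on words over $T_{\eta'}$.
\end{proof}

\begin{proposition}\label{homog}
Let $\Sigma$ be a finite subset of $H_\gamma$. Let $s$ be a witness not in $\Sigma$, or a node such that no node of $\Sigma$ is above $s$. In any outer model in which $\gamma$ is countable, some automorphism of $H_\gamma$ fixes $\Sigma$ pointwise and moves $s$.
\end{proposition}
\begin{proof}
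For each node $(\delta,a')\in\Sigma$ choose an element of $T_\gamma$ above it, as follows. If $s=(\beta,a)$ is a node and $\delta<\beta$, take some $\seq{\delta,a',t}\neq a$. In all other cases take $a'$ itself. When $s$ is a node, none of the chosen elements is above $s$.

Let $f$ be the identity on the chosen elements, and $h$ the identity on the witnesses in $\Sigma$. Extend $(f,h)$ by Lemma \ref{forth} so as to move $s$. If $s=(\beta,a)$ is a node, we apply part (2) to $a\in T_\gamma$; the least level in that lemma is at most $\beta$, so $b[\beta]\ne a$.

The inverse of a partial automorphism is a partial automorphism, and $H_\gamma$ is countable. So a back-and-forth construction extends the pair to permutations of $T_\gamma$ and of the witnesses. Every node is a projection of an element of $T_\gamma$, so these induce an automorphism.
\end{proof}

\section{A descending chain of grounds}
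In this section we turn the nodes and witnesses into sets, and prove Theorem \ref{chain}. Let $\bbC$ be the poset of finite partial functions from $\om\times\om$ to $2$. Let $c=\seq{c_n\mid n\in\om}$ be the sequence of reals given by a $(V,\bbC)$-generic filter.

\begin{definition}
For $a\in T_\gamma$ and $z\in T_\gamma\cup\om$, define $m_\gamma(a)$ and $u_\gamma(z)$ by recursion:
\begin{align*}
m_0(\seq{n})&=\{\seq{0,c_n}\},\\
u_\gamma(z)&=\{m_\gamma(a)\mid a\in T_\gamma,\ R_\gamma(a,z)\},\\
m_{\gamma+1}(b)&=m_\gamma(b[\gamma])\cup\{\seq{\gamma+1,\{u_\gamma(z)\mid S_\gamma(z,b)\}}\},\\
m_\gamma(a)&=\textstyle\bigcup_{\delta<\gamma}m_\delta(a[\delta])\quad\text{if $\gamma$ is a limit.}
\end{align*}
Let $A_\gamma$ be the range of $m_\gamma$. Let $B_\gamma$ be the set of words over $A_\gamma$ obtained by applying $m_\gamma$ to the letters from $T_\gamma$ in the words of $\rho_\gamma$. Put
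\[y_\gamma=\seq{A_\gamma,B_\gamma},\qquad N^\gamma=V(y_\gamma).\]
For a node $s=(\delta,a)$ we write $s^c=m_\delta(a)$, and for a witness $s=(\delta,z)$ we write $s^c=u_\delta(z)$.
\end{definition}

\begin{note}\label{basic}
\begin{enumerate}
\item $m_\gamma(a)$ is a function on the non-limit ordinals $\le\gamma$, and $m_\gamma(a)\rest(\delta+1)=m_\delta(a[\delta])$ for $\delta\le\gamma$.
\item $m_\gamma$ and $u_\gamma$ are injective, by induction. For $u_\gamma$, richness gives an $a$ which is $R_\gamma$-related to just one of two given witnesses. For $m_{\gamma+1}$ use Lemma \ref{rich}(2). At a limit level, distinct nodes have distinct projections at some lower level.
\item $m_\gamma(a)$ and $u_\gamma(z)$ have rank $<\om+\gamma+\om$. So if $\ka$ is an uncountable cardinal, then $s^c$ has rank $<\ka$ for every $s$ of level $<\ka$, and the elements of $A_\ka$ have rank $\ka$. Also $T_\ka\subseteq V_\ka$.
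\item $s^c\in N^\gamma$ for every $s\in H_\gamma$. For nodes this follows from (1). For a witness $(\delta,z)$, Lemma \ref{rich}(3) gives $b$ with $S_\delta(z,b)$, and then $u_\delta(z)\in m_{\delta+1}(b)(\delta+1)$.
\item Every element of $\mathrm{trcl}(\{y_\gamma\})$ has an absolute definition from $y_\gamma$, ordinals, and finitely many $s^c$ with $s\in H_\gamma$. Hence there is an absolute operation $\Psi$ such that
\[N^\gamma=\{\Psi(v,y_\gamma,\seq{s_1^c,\dots,s_k^c})\mid v\in V,\ k\in\om,\ s_1,\dots,s_k\in H_\gamma\}.\]
\end{enumerate}
\end{note}

The next lemma is the reason for carrying $\rho_\gamma$ along with the tower.
\begin{lemma}\label{functor}
Let $\beta\le\gamma$. Then $L(y_\beta)$ contains $y_\gamma$, and it contains the map $\iota_{\beta\gamma}:A_\beta\to A_\gamma$ given by $\iota_{\beta\gamma}(m_\beta(a))=m_\gamma(a)$ for $a\in T_\beta$.
\end{lemma}
\begin{proof}
In $L(y_\beta)$, let $T'_\beta=\{\seq{p}\mid p\in A_\beta\}$, let $\rho'_\beta$ be the copy of $B_\beta$ over $T'_\beta$, and let $m'_\beta(\seq{p})=p$. Starting from these data at stage $\beta$, run the recursions of Sections 3 and 4. This defines $T'_\delta$, $\rho'_\delta$, $m'_\delta$ and $u'_\delta$ for all $\delta\ge\beta$; at a limit $\delta>\beta$, the union defining $m'_\delta$ is taken over the levels in $[\beta,\delta)$.

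In $V[c]$, let $\varphi(a)=\seq{m_\beta(a)}$ for $a\in T_\beta$, and $\varphi(\seq{\delta,x,t})=\seq{\delta,\varphi(x),\varphi(t)}$ for $\delta\ge\beta$. Let $\varphi$ fix the natural numbers. By induction on $\delta\ge\beta$, $\varphi$ is a bijection from $T_\delta$ to $T'_\delta$ which carries $\rho_\delta$ to $\rho'_\delta$ and commutes with projections to levels $\ge\beta$, and we have $m'_\delta\circ\varphi=m_\delta$ and $u'_\delta\circ\varphi=u_\delta$. Therefore $y_\gamma$ is the image of $\seq{T'_\gamma,\rho'_\gamma}$ under $m'_\gamma$, and $\iota_{\beta\gamma}(p)=m'_\gamma(\seq{p})$.
\end{proof}

\begin{lemma}\label{ground}
Each $N^\gamma$ is a ground of $V[c]$. If $\beta\le\gamma$, then $N^\gamma$ is a ground of $N^\beta$.
\end{lemma}
\begin{proof}
The first statement is Theorem \ref{grig}. By Lemma \ref{functor} we have $N^\gamma\subseteq N^\beta$. Since $A_\beta=\{p\rest(\beta+1)\mid p\in A_\gamma\}$, we have $A_\beta\in N^\gamma$. So $B_\beta$ is a subset of a set in $N^\gamma$, and $N^\beta=N^\gamma(B_\beta)$. Now apply Lemma \ref{subset}.
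\end{proof}

To see that the chain is strictly decreasing, we use the automorphisms of the tower. For $q\in\bbC$, let $\Sigma_q$ be the finite set of nodes $(0,\seq{n})$ such that $q$ mentions the $n$-th real.
\begin{lemma}\label{sym}
Every $x\in N^\gamma$ has a name $\dot x$ and a finite set $\Sigma\subseteq H_\gamma$ with the following property. Let $q\in\bbC$, let $s\in H_\gamma$, and let $\psi$ be a $\Delta_0$-formula with parameters in $V$. Let $\pi$ be an automorphism of $H_\gamma$, in a generic extension of $V$, which fixes $\Sigma\cup\Sigma_q$ pointwise. If $q\Vdash\psi(\dot x,s^{\dot c})$, then $q\Vdash\psi(\dot x,\pi(s)^{\dot c})$.
\end{lemma}
\begin{proof}
Write $x=\Psi(v,y_\gamma,\seq{s_1^c,\dots,s_k^c})$. Let $\dot x$ be the name given by this expression, and let $\Sigma=\{s_1,\dots,s_k\}$.

Suppose $\pi\in V[g]$ and some $q'\le q$ forces $\neg\psi(\dot x,\pi(s)^{\dot c})$. Let $d$ be $(V[g],\bbC)$-generic and extend $q'$. Define $e_n=d_{n'}$, where $\pi(0,\seq{n})=(0,\seq{n'})$. Then $e$ is also generic over $V[g]$, hence over $V$, and it extends $q$.

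By induction on levels, $t^e=\pi(t)^d$ for every $t\in H_\gamma$. Since $\pi$ preserves $\rho_\gamma$, the sequences $d$ and $e$ give the same $y_\gamma$. Since $\pi$ fixes $\Sigma$, they give the same value of $\dot x$. Now $\psi(\dot x^e,s^e)$ holds because $e$ extends $q$. This is the statement $\psi(\dot x^d,\pi(s)^d)$, contradicting the choice of $q'$.
\end{proof}

\begin{lemma}\label{newseq}
If $\beta<\gamma$, then $\seq{u_\beta(n)\mid n\in\om}$ is a sequence of elements of $N^\gamma$ which belongs to $N^\beta\setminus N^\gamma$.
\end{lemma}
\begin{proof}
Call this sequence $x$. Its terms are in $N^\gamma$ by Note \ref{basic}(4). Since $u_\beta(n)=\{p\in A_\beta\mid\seq{4,p,n}\in B_\beta\}$, we have $x\in N^\beta$.

Suppose $x\in N^\gamma$, and take $\dot x$ and $\Sigma$ from Lemma \ref{sym}. Some $q$ forces that $\dot x(n)=(\beta,n)^{\dot c}$ for all $n$. Fix $n$ such that the witness $s=(\beta,n)$ is not in $\Sigma$. By Proposition \ref{homog}, some $\pi$ fixes $\Sigma\cup\Sigma_q$ and moves $s$. Then $q$ forces $s^{\dot c}=\dot x(n)=\pi(s)^{\dot c}$, which contradicts the injectivity of $u_\beta$.
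\end{proof}

\begin{lemma}\label{norm}
Suppose $\beta\le\gamma$ is inaccessible in $N^\gamma$. Then, in $N^\gamma$, every subset of $A_\beta$ of norm $<\beta$ is finite. In particular $\beta$ is not weakly LS in $N^\gamma$.
\end{lemma}
\begin{proof}
Suppose that in $N^\gamma$ the set $Y\subseteq A_\beta$ is infinite and has norm $<\beta$. Send each pair of distinct elements of $Y$ to the least ordinal at which they differ. By inaccessibility this map is bounded in $\beta$. So there is $\delta<\beta$ such that $p\mapsto p\rest(\delta+1)$ is injective on $Y$.

Take $\dot Y$ and $\Sigma$ from Lemma \ref{sym}. Since $Y$ is infinite, there is a node $s=(\beta,a)$ with $s^c\in Y$ such that no node of $\Sigma$ is above $s$. Let $q$ be a condition in the generic filter forcing $s^{\dot c}\in\dot Y$. By Proposition \ref{homog}, some $\pi$ fixes $\Sigma\cup\Sigma_q\cup\{(\delta,a[\delta])\}$ and moves $s$. Then $\pi(s)^c\in Y$. But $s^c$ and $\pi(s)^c$ are distinct and have the same restriction to $\delta+1$, a contradiction.

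If $\beta$ were weakly LS in $N^\gamma$, there would be $X\prec N^\gamma_\alpha$ in $N^\gamma$, for a large $\alpha$, with $A_\beta\in X$ and with transitive collapse in $N^\gamma_\beta$. Then $X\cap A_\beta$ would be infinite and of norm $<\beta$.
\end{proof}

Theorem \ref{chain} follows from Lemmas \ref{ground}, \ref{newseq} and \ref{norm}.

\section{Embedding the universe into a ground}
In this section we lift embeddings of $V$ to the chain. The point to check is that the lifted embedding is a class of its own domain.

\begin{proposition}\label{lift}
Let $j:V\to M$ be an elementary embedding into an inner model, with critical point $\ka$. Then $j$ extends to an elementary embedding
\[j^+:N^\ka\to M(y_{j(\ka)})\subseteq N^{j(\ka)}.\]
Moreover $V$ and $j$ are classes of every $N^\gamma$, and $j^+$ is definable with parameters in $(N^\ka;\in,V,j)$.
\end{proposition}
\begin{proof}
Since $j$ fixes $\bbC$ pointwise, the L\'evy-Solovay lifting $j^+(\tau^c)=j(\tau)^c$ is an elementary embedding from $(V[c];\in,V)$ to $(M[c];\in,M)$. It fixes $c$, and it is the identity on $V[c]_\ka$. The recursions of Sections 3 and 4 are absolute, so $j^+(y_\ka)=y_{j(\ka)}$. Hence $j^+$ restricts to an elementary embedding from $V(y_\ka)$ to $M(y_{j(\ka)})$. That $V$ and $j$ are classes of $N^\gamma$ follows from Lemma \ref{amen} applied in $V[c]$.

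For $a\in T_\ka$ we have $j(a)=a$, so
\[j^+(m_\ka(a))=m_{j(\ka)}(a)=\iota_{\ka,j(\ka)}(m_\ka(a)).\]
Let $i$ be the function on $A_\ka\cup N^\ka_\ka$ which is $\iota_{\ka,j(\ka)}$ on $A_\ka$ and the identity on $N^\ka_\ka$. Then $j^+$ extends $i$. By Lemma \ref{functor}, both $i$ and $y_{j(\ka)}$ belong to $N^\ka$.

By Note \ref{basic}, every element of $N^\ka$ has the form $\Psi(v,y_\ka,\seq{p_1,\dots,p_k})$ with $v\in V$ and $p_1,\dots,p_k\in\dom(i)$. For all such $v,p_1,\dots,p_k$, the absoluteness of $\Psi$ gives
\[j^+(\Psi(v,y_\ka,\seq{p_1,\dots,p_k}))=\Psi(j(v),y_{j(\ka)},\seq{i(p_1),\dots,i(p_k)}).\]
This equation defines $j^+$ in $(N^\ka;\in,V,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ka$ be the critical point of $j$, and put $U=N^\ka$ and $W=N^{j(\ka)}$. Since $M=V$, Proposition \ref{lift} gives an elementary embedding $j^+:U\to W$. Both $j^+$ and $W=V(y_{j(\ka)})$ are definable in $(U;\in,V,j)$, so (2) holds. Item (1) is Lemma \ref{ground}, and (3) is Lemma \ref{newseq}.
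\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}]
Suppose $V$ satisfies $\ZFC$, and let $j:V\to M$ be the ultrapower by a normal measure on $\ka$. By Proposition \ref{lift} and Lemmas \ref{ground} and \ref{newseq}, the model $N^\ka$ satisfies (2), with the ground $N^{j(\ka)}$, the inner model $M(y_{j(\ka)})$, and the embedding $j^+$. This ground is not closed under $\om$-sequences. Since $V[c]$ is a generic extension of both $V$ and $N^\ka$, Theorem \ref{usuba}(3) shows that $V$ is definable in $N^\ka$. Hence so are $j$ and the three classes just named.

Conversely, an embedding as in (2) is not the identity, so it has a critical point $\ka$. Let $\mu=\{X\subseteq\ka\mid\ka\in j(X)\}$. Then $\ka$ is measurable in the $\ZFC$ model $L[\mu]$.
\end{proof}

\begin{note}
\begin{enumerate}
\item In Theorem \ref{main}, the embedding $j^+$ is definable in $U$ from classes of $W$ and set parameters. So it is a class of the generic extension also in the second-order setting of \cite{Sch}. By Theorem \ref{sch}, $U$ and $W$ have the same sets of ordinals.
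\item Schlutzenberg also asked about the direction $j:V\to V[G]$. Woodin found such an embedding which is the identity on the ordinals (see \cite{IT}). One with a critical point is easy to get from a Reinhardt embedding: lift $j$ from the extension by $\ka$ Cohen reals to the further extension by $j(\ka)$ Cohen reals.
\end{enumerate}
\end{note}

We have not shown that the hypothesis of Theorem \ref{main} is necessary.
\begin{question}
Does an elementary embedding $j:V[G]\to V$ with $G\notin V$ imply the consistency of a Reinhardt cardinal?
\end{question}

\section{When forcing creates a Reinhardt cardinal}
In this section we prove Theorems \ref{create} and \ref{LS}. The first uses the failure of the L\"owenheim-Skolem property in $N^\gamma$, and the second uses the property itself.

\begin{lemma}\label{kill}
If $\beta\le\gamma$, then $N^\gamma$ contains no elementary embedding $k:N^\gamma_{\beta+\om}\to N^\gamma_{\beta'+\om}$ with critical point $\beta$.
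\end{lemma}
\begin{proof}
Work in $N^\gamma$, and suppose $k$ is such an embedding. Then $\beta$ is inaccessible. By Lemma \ref{norm}, $A_\beta$ has no infinite subset of norm $<\beta$. This is expressible in the domain of $k$, so $k(A_\beta)$ has no infinite subset of norm $<k(\beta)$. But $k``A_\beta$ is an infinite subset of $k(A_\beta)$. Since $A_\beta\subseteq N^\gamma_{\beta+1}$, its norm is at most $\beta+1<k(\beta)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{create}]
Let $j:V\to V$ have critical point $\ka$, and let $\lambda=\sup_n j^n(\ka)$, so $j(\lambda)=\lambda$. We may assume that there is no inaccessible cardinal above $\lambda$. Otherwise the least one, $\theta$, is fixed by $j$, and we replace $V$ and $j$ by $V_\theta$ and $j\rest V_\theta$.

Consider $N^\lambda$. A Reinhardt cardinal $\beta$ of $N^\lambda$ would give an embedding as in Lemma \ref{kill}, so $\beta>\lambda$. But $\beta$ would be inaccessible in $N^\lambda$, hence in $V$, which is impossible. Thus $N^\lambda$ has no Reinhardt cardinal, whichever classes are allowed.

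On the other hand, $V[c]$ is a generic extension of $N^\lambda$ by Lemma \ref{ground}. The lifting of $j$ to $V[c]$ is a Reinhardt embedding, and it is definable from $c$ and the classes $V$ and $j$ of $N^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LS}]
Work in $V[G]$; here $V_\alpha$ denotes the rank initial segment of the ground. Fix $\xi<\ka$ with $\bbP\in V_\xi$. There is an LS cardinal between $\xi$ and $j(\ka)$, namely $\ka$. By elementarity there is an LS cardinal $\gamma$ with $\xi<\gamma<\ka$.

Let $V'=\bigcup_\alpha j(V_\alpha)$. It is transitive, almost universal, and closed under the G\"odel operations, so it is an inner model. Since $j$ is the identity on $V[G]_\ka$, we have $V'_\ka=V_\ka$ and $j(G)=G$. In particular $G$ is $(V',\bbP)$-generic. For every $\alpha$ there is $\alpha'$ such that each element of $V[G]_\alpha$ has a name in $V_{\alpha'}$. Applying $j$, we see that $V[G]=V'[G]$.

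By Theorem \ref{usuba}(1), both $V$ and $V'$ have the $\gamma$-norm covering and approximation properties. So $V'=V$ by Theorem \ref{usuba}(2). Thus $j\rest V$ is a cofinal $\Delta_0$-elementary map from $V$ to $V$, and such a map between models of $\ZF$ is elementary.

By Lemma \ref{amen}, it remains to show that $j\rest V_\alpha\in V$ for each $\alpha$. Let $a\in V$ with $\norm{a}^V<\gamma$, and let $b$ be the set of $x\in V_\alpha$ which occur as first coordinates of pairs in $a$. If $b\neq\emptyset$, there are $\zeta<\gamma$ and a surjection $f:V_\zeta\to b$ in $V$. Then $j(f)\in V$, and
\[j\rest b=\{\seq{f(x),j(f)(x)}\mid x\in V_\zeta\}\in V.\]
Hence $(j\rest V_\alpha)\cap a=(j\rest b)\cap a\in V$. By the $\gamma$-norm approximation property, $j\rest V_\alpha\in V$.
\end{proof}

The proof of Theorem \ref{create} gives no poset of rank below the Reinhardt cardinal, so the following remains open.
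\begin{question}
Can the assumption that $\ka$ is LS be removed from Theorem \ref{LS}?
\end{question}

\end{document}
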